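\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\cf}{\mathfrak c}
\newcommand{\s}{\mathfrak s}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\St}{St}

\title[Multiplicities of $K$-types]{Multiplicities of $K$-types and invariant differential operators on Riemannian homogeneous spaces}
\author{Claude}
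\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group acting almost effectively on a connected space $G/K$ with $K$ compact, and let $M$ be a principal stabilizer of the isotropy representation. We determine the supremum of the multiplicities of a $K$-type $\tau$ in the irreducible unitary representations of $G$. It equals the largest multiplicity in $\tau|_M$ if $(G,K)$ is a Gelfand pair, and it is infinite otherwise. This characterizes the homogeneous vector bundles whose invariant differential operators commute, with no reductivity assumption on $G$. We also find the large compact subgroups of all connected Lie groups, and we prove a subrepresentation theorem for Gelfand pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the multiplicities of $K$-types in representations of an arbitrary Lie group. Let $G$ be a Lie group and $K$ a compact subgroup with $G/K$ connected. For an irreducible representation $(\tau,V_\tau)$ of $K$ put
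$$\mu(\tau)=\sup_{\pi\in\widehat G}\,[\pi|_K:\tau],$$
where $\widehat G$ is the unitary dual. Godement's theory of spherical functions \cite{Go} leads to two problems. The first is to decide when $K$ is \emph{large}, which means that every $\mu(\tau)$ is finite. The second is to decide when $(G,K,\tau)$ is a \emph{commutative triple}, which means that $\mu(\tau)=1$. Equivalently, the ring $\D^G(G/K,V_\tau)$ of invariant differential operators on the bundle $G\times_KV_\tau$ is commutative \cite{RS}. For trivial $\tau$ this is the condition that $(G,K)$ be a Gelfand pair.

For symmetric spaces the answers are due to Harish-Chandra \cite{HC} and Deitmar \cite{De}. For general $G$, Ricci and Samanta \cite{RS} showed that commutative triples occur only over Gelfand pairs. For non-reductive $G$ the possible $\tau$ have been determined, as far as we know, only for special families of groups $K\ltimes N$ with $N$ nilpotent \cite{RS,DS}. We shall solve both problems for all connected Lie groups.

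\subsection{Main results and methods}

Lie algebras are complexified throughout. Let $M\subset K$ be a principal stabilizer for the action of $K$ on the real tangent space $T_o(G/K)$, and put
$$m(\tau)=\max_{\sigma\in\widehat M}\,[\tau|_M:\sigma].$$
Let $\cf$ be the intersection of $\kf$ with the center of $\g$. We always assume that $\Ad(K)$ fixes $\cf$ pointwise. This holds if $G$ is connected. It also holds if $G$ acts almost effectively on $G/K$, since then $\cf=0$. Choose a closed connected normal subgroup $K'$ of $K$ with $\kf=\cf\oplus\kf'$.

\begin{theorem}[Theorems \ref{mult}, \ref{large} and \ref{subrep}]\label{main}\leavevmode

(1) Suppose that $\cf$ acts trivially on $V_\tau$. Then
$$\mu(\tau)=\begin{cases}m(\tau)&\text{if $(G,K)$ is a Gelfand pair,}\\ \infty&\text{otherwise.}\end{cases}$$
In particular, $\D^G(G/K,V_\tau)$ is commutative exactly when $(G,K)$ is a Gelfand pair and $\tau|_M$ is multiplicity-free.

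(2) For arbitrary $\tau$ let $\eta=(\dim\tau)^{-1}\operatorname{tr}d\tau\in\kf^*$. Then (1) holds with the Gelfand property replaced by the commutativity of the ring of scalar operators
$$\D_\eta=\Big(U(\g)\Big/\sum_{Y\in\kf}U(\g)(Y-\eta(Y))\Big)^K.$$

(3) Let $G$ be connected. Then $K$ is large if and only if $(G,K')$ is a Gelfand pair. In that case $\mu(\tau)=m(\tau)\le\dim\tau$ for every $\tau$.

(4) Let $W$ be an irreducible $(\g,K)$-module containing a $K$-type $\tau$ with $\mu(\tau)<\infty$. Then $W$ embeds in a $(\g,K)$-module $I$ such that $I|_K\cong\Ind_M^K\sigma$ for some $\sigma\in\widehat M$.
\end{theorem}

For a symmetric space such results come from the Iwasawa decomposition, through the principal series and Lepowsky's homomorphism \cite{Le}. We construct a substitute for these. Tensoring with the adjoint representation shows that a polynomial identity for one bundle gives polynomial identities for a large family of bundles. These identities remove all obstructions to expressing $\g$ by formal Laurent series over a localized enveloping algebra of the contraction $\kf\ltimes(\g/\kf)$. The group $M$ then appears as the little group of the contraction. We use neither the structure theory nor the classification of Gelfand pairs \cite{Vi,Ya}.

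\subsection{Related results and questions}

The new content of Theorem \ref{main} is mainly the non-reductive case. For rational representations of reductive groups and spherical subgroups, the formula for the largest multiplicity follows from the stability theorems of Sato \cite{Sa} and Kitagawa \cite{K1}. For real reductive pairs, Kitagawa \cite{K2} proves an estimate of the same form up to a constant factor, allowing non-compact subgroups. The commutativity criterion for $K\ltimes\R^n$ is in \cite{RS}, together with a criterion for $K\ltimes N$ which involves all irreducible representations of $N$. D\'iaz Mart\'in and Saal \cite{DS} applied the latter to Lauret's nilmanifolds \cite{La}. They left two families open, which we settle in Section \ref{examples}.

Bounding multiplicities by polynomial identities is Godement's idea \cite{Go}; see also \cite{PS,K2}. Lemma \ref{der} is a relative of Kitagawa's result that a polynomial identity forces the symbols to Poisson commute \cite{K2}. For scalar operators on $G/K$, commutativity and Poisson commutativity are equivalent by Rybnikov \cite{Ry}. Expressions for a Lie algebra in terms of its contraction are known as Gell-Mann formulas; see \cite{SS} and the references there. We use microlocalization in the form given in \cite{AVV}, and the choice of lattice in Theorem \ref{subrep} is in the spirit of Ribet's lemma \cite{Ri}.

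For $G$ semisimple and $K$ maximal compact, Casselman's theorem \cite{CM} is more precise than part (4), because it identifies $I$ as a principal series. Our modules are obtained by specialization. We leave open whether they have an equally explicit realization for every Gelfand pair.

\subsection{List of notation and symbols}

\begin{enumerate}
\item $\g=\kf\oplus\p$: a $K$-stable decomposition defined over $\R$. We view $S(\p)$ as the polynomials on $\p^*$.
\item $J=S(\p)^K$; $F$: its field of fractions; $S_F=F\otimes_JS(\p)$.
\item $\s=(\p^*)^M$; $\xi_0\in\s$: a real point with stabilizer exactly $M$.
\item $L$: an algebraic closure of $\C(\s)((\hbar))$.
\item $V,V',V_0$: non-zero finite-dimensional $K$-modules, possibly reducible; $m(V)$: the largest multiplicity in $V|_M$.
\item $P_V=U(\g)\otimes_{U(\kf)}V$ and $\D(V)=\End_{\g,K}(P_V)^{\rm op}$.
\item $\Ind_M^K\sigma$: the $K$-finite vectors in the induced representation.
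\item $\St_n=\sum_{w\in S_n}\operatorname{sgn}(w)\,x_{w(1)}\cdots x_{w(n)}$: the standard polynomial.
\end{enumerate}

\section{Preliminaries}

We collect what is needed about invariant operators, polynomial identities, and the link between the two.

\subsection{Invariant differential operators and their symbols}\label{ops}

Let $A$ be an algebra with a locally finite action of $K$ and an equivariant homomorphism $U(\kf)\to A$, such that the differential of the action is $\ad$. Put
$$A(V)=\Hom_K(V,A\otimes_{U(\kf)}V).$$
This is an algebra, namely the opposite of the algebra of endomorphisms of $A\otimes_{U(\kf)}V$ which commute with $A$ and $K$. There is a homomorphism
\begin{equation}\label{AK}
A^K\to A(V),\qquad a\mapsto(v\mapsto a\otimes v).
\end{equation}
Left multiplication by the image of $a$ is left multiplication by $a$. If $a$ is central in $A$, then its image is central in $A(V)$.

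For $A=U(\g)$ we get $\D(V)$. It acts on $\Hom_K(V,W)=\Hom_{\g,K}(P_V,W)$ for every $(\g,K)$-module $W$. Taking for $W$ the right $K$-finite smooth functions on $G$ identifies $\D(V)$ with $\D^G(G/K,V^*)$; see \cite[Section 2]{RS}. Complex conjugation gives a conjugate-linear isomorphism of this ring with $\D^G(G/K,V)$, so we may work with $\D(V)$.

The module $P_V$ is projective. Hence, if $W$ is irreducible, $N=\Hom_K(V,W)$ is zero or a simple $\D(V)$-module. In the second case $N$ determines $W$, which is the unique irreducible quotient of $P_V\otimes_{\D(V)}N$.

For the filtration by order we have $\gr P_V=S(\p)\otimes V$ and
\begin{equation}\label{symbols}
\gr\D(V)=(S(\p)\otimes\End V^*)^K.
\end{equation}
By Hilbert's theorem, $J$ is a finitely generated algebra and every module of covariants is finite over $J$. Therefore $\D(V)$ is a finitely generated noetherian algebra, and $\Hom_K(V',P_V)$ is a finitely generated $\D(V)$-module.

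\begin{lemma}\label{inv}
(1) Restriction to $\s$ embeds $\gr\D(V)$ in $\C[\s]\otimes\End_MV^*$, and evaluation at $\xi_0$ maps it onto $\End_MV^*$.

(2) $F\otimes_J\gr\D(V)$ is a finite-dimensional semisimple $F$-algebra.

(3) The only $K$-stable ideals of $S_F$ are $0$ and $S_F$.
\end{lemma}

\begin{proof}
(1) The set $K\s$ contains all real principal orbits, so it is Zariski dense. Every $K$-finite function on $K\xi_0\cong K/M$ is the restriction of a polynomial, and averaging over $K$ gives the surjectivity.

(2) Taking adjoints at the real points of $\p^*$ defines an involution $a\mapsto a^*$. If $a\ne0$, then $a^*a$ is not nilpotent. So there is no non-zero nilpotent ideal.

(3) A non-zero $K$-stable ideal contains some $0\ne f\in S(\p)$. It then contains the average of $f\bar f$ over $K$, a non-zero element of $J$.
\end{proof}

\subsection{Polynomial identities}

A $\C$-algebra is \emph{PI} if it satisfies a non-zero multilinear identity. Multilinear identities pass to subalgebras, quotients, associated graded algebras and tensor products with commutative algebras. We use the following known facts.

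\begin{enumerate}
\item[(P1)] $\Mat_n(\C)$ satisfies $\St_{2m}$ if and only if $n\le m$. The Weyl algebra is simple and is not PI. Simple modules of a finitely generated PI algebra are finite-dimensional. See \cite[Chapter 13]{MR}.

\item[(P2)] An algebra which is finitely generated as a left or right module over a PI subalgebra is PI; see \cite{PrS} and \cite[13.4.9]{MR}.

\item[(P3)] Let $A\subset\Mat_n(L)$ be a finitely generated noetherian $\C$-subalgebra with $LA=\Mat_n(L)$, so that $A$ is prime. Let $T\subset L$ be the $\C$-algebra generated by the traces of the elements of $A$. Then the trace ring $TA$ is finite both as a $T$-module and as an $A$-module \cite[13.9.11]{MR}. Since $TA$ is a finite centralizing extension of $A$, every prime ideal of $A$ is the intersection of $A$ with a prime ideal of $TA$ \cite{RoS}.
\end{enumerate}

\subsection{Multiplicities in unitary representations}

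The next statement is an infinitesimal form of Godement's criterion. We use the standard properties of analytic vectors \cite[Section 4.4.5]{Wa}. Note that $G=G^0K$.

\begin{proposition}\label{god}
We have $\mu(\tau)\ge1$. For $m\ge1$, we have $\mu(\tau)\le m$ if and only if $\D(V_\tau)$ satisfies $\St_{2m}$.
\end{proposition}

\begin{proof}
Write $V=V_\tau$. For $\pi\in\widehat G$ let $E_\pi=\Hom_K(V,\pi^\omega)$, where $\pi^\omega$ is the space of analytic vectors. It is dense in the Hilbert space $\overline E_\pi=\Hom_K(V,\pi)$. Each element of $\D(V)$ acts on $E_\pi$ by an operator which has an adjoint on $E_\pi$.

The functions $\langle\pi(g)v,w\rangle$, with $\pi\in\widehat G$ and $v\in\pi^\omega$, span a dense subspace of $C^\infty(G)$. Indeed, if a compactly supported distribution $u$ annihilates them, then $\pi(f*u)=0$ for all $\pi$ and all test functions $f$, so $u=0$. By averaging over $K$, the sections $g\mapsto\langle\pi(g)\phi(\cdot),w\rangle$ with $\phi\in E_\pi$ span a dense subspace of the smooth sections of $G\times_KV^*$. Thus $\bigoplus_\pi E_\pi$ is a faithful $\D(V)$-module. This gives $\mu(\tau)\ge1$ and, by (P1), the ``only if'' part.

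Conversely, let $\phi_1,\dots,\phi_n\in E_\pi$ be linearly independent, and put $\phi=(\phi_i):V\to\pi\otimes\C^n$. By analyticity the closure of $U(\g)\phi(V)$ is $G$-stable. By Schur's lemma and linear independence it is all of $\pi\otimes\C^n$. Hence $\D(V)\phi$ is dense in $\overline E_\pi^{\,n}$.

It follows that the image of $\D(V)$ is dense in the algebra of all operators on $E_\pi$ having an adjoint, for the topology of pointwise convergence of the numbers $\langle a\psi,\psi'\rangle$, $\psi,\psi'\in E_\pi$. Multiplication is separately continuous in this topology. Passing to the limit in one variable at a time, we see that this algebra satisfies $\St_{2m}$ if $\D(V)$ does. It contains $\Mat_n(\C)$ for every $n\le\dim E_\pi$, so $\dim E_\pi\le m$.
\end{proof}

\section{Polynomial identities of $\D(V)$ and the contraction of $\g$}\label{core}

In this section only the pair $(\g,K)$ is used, so $K$ may be replaced by a finite cover. Fix $\chi\in\cf^*$. We say that $V$ has \emph{type $\chi$} if $\cf$ acts on it by $\chi$. Put
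$$\U=U(\g)/(Y-\chi(Y):Y\in\cf).$$
Then $\D(V)=\U(V)$ for $V$ of type $\chi$. Filter $\U$ by subspaces $\U_n$, giving $\p$ degree one and $\kf$ degree zero. By the Poincar\'e--Birkhoff--Witt theorem,
$$\gr\U=U(\kf'\ltimes\p)=S(\p)\otimes U(\kf'),$$
where $\p$ is now an abelian ideal. The subalgebra $J$ is central in $\gr\U$. We set
$$B=F\otimes_J\gr\U=S_F\otimes U(\kf'),\qquad\text{so that}\qquad B(V)=F\otimes_J\gr\D(V).$$

\begin{theorem}\label{triv}
Suppose that $\D(V_0)$ is PI for one module $V_0$ of type $\chi$.

(1) There is a $K$-equivariant algebra homomorphism $\Phi:\U\to B((\hbar))$ which is the identity on $\kf$ and satisfies $\Phi(X)\in\hbar^{-1}X+B[[\hbar]]$ for $X\in\p$.

(2) For every $V$ of type $\chi$, the map $\Phi$ and restriction to $\s$ induce an injective homomorphism
$$\Omega_V:\D(V)\to L\otimes\End_MV^*,$$
whose image spans the target over $L$.

(3) For every $V$ of type $\chi$, the algebras $\D(V)$ and $\Mat_{m(V)}(\C)$ satisfy the same multilinear identities.
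\end{theorem}

The proof occupies the rest of the section.

\subsection{Tensoring with the adjoint representation}

Put $V_j=V_0\otimes\g^{\otimes j}$ for $j\ge0$. These modules have type $\chi$.

\begin{lemma}\label{tensor}
Every $\D(V_j)$ is PI, and no non-zero element of $U(\kf')$ annihilates all the $V_j$.
\end{lemma}

\begin{proof}
Let $E=\g^{\otimes j}$, a finite-dimensional $(\g,K)$-module. The identity map of $V_0\otimes E$ extends to a filtered homomorphism of $(\g,K)$-modules $P_{V_0\otimes E}\to P_{V_0}\otimes E$. It induces the identity on $S(\p)\otimes V_0\otimes E$, so it is a filtered isomorphism. Thus $D\mapsto D\otimes1$ embeds $\D(V_0)$ in $\D(V_j)$, and the symbols of the image contain $J$. Since $\gr\D(V_j)$ is finite over $J$, the algebra $\D(V_j)$ is a finitely generated $\D(V_0)$-module. Now apply (P2).

Suppose that $u\in U(\kf')$ annihilates all the $V_j$, and view $u$ as a distribution on $K'$ supported at $e$. Let $f$ be a matrix coefficient of $V_0$ with $f(e)\ne0$. Then $u$ annihilates $fh$ for every polynomial $h$ in the matrix coefficients of $\Ad$. As $\Ad:K'\to GL(\g)$ is an immersion, these functions realize every finite jet at $e$. Hence $u=0$.
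\end{proof}

\subsection{Localization of the Rees algebra}

Let $R=\bigoplus_{n\ge0}\hbar^n\U_n\subset\U[\hbar]$, so that $R/\hbar R=\gr\U$. Let $\Sigma$ be the multiplicative set of elements of $R^K$ whose class modulo $\hbar$ lies in $J\setminus\{0\}$. In $R/\hbar^nR$ each $s\in\Sigma$ is a non-zero-divisor with $(\ad s)^n=0$. So $\Sigma$ satisfies both Ore conditions there. Put
$$R_n=\Sigma^{-1}(R/\hbar^nR),\qquad\widehat R=\varprojlim R_n,\qquad\widehat R(V)=\varprojlim R_n(V),$$
for $V$ of type $\chi$. Then $R_1=B$, and $K$ acts locally finitely on each $R_n$.

The modules $R/\hbar^nR$ are free over $U(\kf')$ on the right, and localization and $\Hom_K(V,\cdot)$ are exact. We therefore have exact sequences
$$0\to R_a\xrightarrow{\hbar^b}R_{a+b}\to R_b\to0,\qquad 0\to R_a(V)\xrightarrow{\hbar^b}R_{a+b}(V)\to R_b(V)\to0.$$
Hence $\widehat R$ and $\widehat R(V)$ are $\hbar$-adically complete and have no $\hbar$-torsion, and their quotients by $\hbar^n$ are $R_n$ and $R_n(V)$.

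\begin{lemma}\label{loc}
$\widehat R(V)$ satisfies every multilinear identity of $\D(V)$.
\end{lemma}

\begin{proof}
Let $f$ be such an identity, of degree $d$. It holds in $R(V)\subset\D(V)[\hbar]$, and it suffices to verify it in $R_n(V)$. Any $d$ elements of $R_n(V)$ can be written as $s^{-1}a_1,\dots,s^{-1}a_d$, with $s\in\Sigma$ and the $a_i$ in the image of $R(V)$.

The automorphism $\theta(a)=sas^{-1}$ of $R_n(V)$ is the identity modulo $\hbar$, so it is unipotent. Thus $\theta^k(a)$ is a polynomial function of $k\in\mathbb Z$. The expression
$$f(s^ka_1,\dots,s^ka_d)\,s^{-dk}$$
is a fixed linear combination of products $\theta^k(a_{i_1})\theta^{2k}(a_{i_2})\cdots\theta^{dk}(a_{i_d})$, so it too is polynomial in $k$. It vanishes for $k\ge0$, and therefore for $k=-1$.
\end{proof}

\begin{lemma}\label{der}
Let $A$ be a PI algebra over $\C[\hbar]$ without $\hbar$-torsion, and suppose that $A_0=A/\hbar A$ is semisimple artinian. Let $z\in A$ satisfy $[z,A]\subset\hbar^nA$. Then the derivation $\delta$ of $A_0$ induced by $\Delta=\hbar^{-n}\ad z$ vanishes on the center of $A_0$.
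\end{lemma}

\begin{proof}
The substitution $t\mapsto t'+\hbar^{-n}z$ embeds the Ore extension $A[t;\Delta]$ in the polynomial ring $A[\hbar^{-1}][t']$, where $t'$ is central. So $A[t;\Delta]$ and its quotient $A_0[t;\delta]$ are PI.

The center of $A_0$ is a finite product of fields, and $\delta$ preserves each of them. Suppose that $\delta q\ne0$ for an element $q$ of one such field $Z$. Then $[(\delta q)^{-1}t,q]=1$ in $Z[t;\delta]$. So $A_0[t;\delta]$ contains a Weyl algebra, contrary to (P1).
\end{proof}

\subsection{A Koszul complex}

Let $(X_a)$ be a basis of $\p$, with dual basis $(X_a^*)$. For $X\in\p$ let $\{X,\cdot\}$ be the $S_F$-linear derivation of $S_F\otimes S(\kf')$ such that $\{X,Y\}=[X,Y]\in\p$ for $Y\in\kf'$. On the spaces
$$C^{i,d}=S_F\otimes S^d(\kf')\otimes\Lambda^i\p^*$$
we have the $K$-equivariant differential
$$\partial=\sum_a\{X_a,\cdot\}\otimes(X_a^*\wedge\cdot):C^{i,d}\to C^{i+1,d-1}.$$
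For $\omega\in C^{2,d}$ and $p,q\in J$ write
$$\omega(dp,dq)=\sum_{a,b}\frac{\partial p}{\partial X_a}\frac{\partial q}{\partial X_b}\,\omega(X_a,X_b).$$

\begin{lemma}\label{kos}
Let $\omega\in C^{2,d}$ be $K$-invariant. Suppose that $\partial\omega=0$ and that $\omega(dp,dq)=0$ for all $p,q\in J$. Then $\omega=\partial\beta$ for a $K$-invariant $\beta\in C^{1,d+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal E=S_F\otimes\kf'$ and $\mathcal T=S_F\otimes\p^*$. We view $\mathcal T$ as a module of vector fields on $\p^*$. The complex is $S(\mathcal E)\otimes_{S_F}\Lambda\mathcal T$, and $\partial$ is the odd derivation which vanishes on $\mathcal T$ and extends the infinitesimal action $\alpha:\mathcal E\to\mathcal T$.

Choose a transcendence basis $p_1,\dots,p_r$ of $J$. Since $K$ is compact, $r$ is the codimension of a principal orbit. Define
$$\rho:\mathcal T\to S_F^r,\qquad\rho(v)=(vp_1,\dots,vp_r).$$
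The minors of a given size of $\alpha$, or of $\rho$, generate a $K$-stable ideal. By Lemma \ref{inv}(3) this ideal is $0$ or $S_F$. Hence $\operatorname{coker}\alpha$ is projective of rank $r$, and $\rho$ is surjective. As $\rho\alpha=0$, it follows that $\operatorname{im}\alpha=\ker\rho$.

We can therefore write $\mathcal E=\mathcal E_0\oplus\mathcal E_1$ and $\mathcal T=\mathcal T_0\oplus\mathcal T_1$, where $\mathcal E_0=\ker\alpha$, and $\alpha:\mathcal E_1\to\mathcal T_1$ and $\rho:\mathcal T_0\to S_F^r$ are isomorphisms. In characteristic zero the complex $S(\mathcal E_1)\otimes\Lambda\mathcal T_1$ contracts onto $S_F$. So the projection of our complex onto $S(\mathcal E_0)\otimes\Lambda\mathcal T_0$, with zero differential, is a quasi-isomorphism.

The conditions $\omega(dp_i,dp_j)=0$ say that $(1\otimes\Lambda^2\rho)\omega=0$. Thus $\omega$ projects to zero and is a coboundary. Take the homogeneous component of a primitive which lies in $C^{1,d+1}$, and average it over $K$.
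\end{proof}

\subsection{Construction of the homomorphisms $\Phi$ and $\Omega_V$}

\begin{proof}[Proof of Theorem \ref{triv}]
(1) For $n\ge1$, call a $K$-equivariant linear map $x:\p\to\widehat R$ an \emph{$n$-lift} if $x(X)$ reduces to $X\in B$ modulo $\hbar$ and $[x(\p),x(\p)]\subset\hbar^n\widehat R$. The map $X\mapsto\hbar X\in\hbar\,\U_1$ is a $1$-lift.

An $n$-lift and the identity map of $\kf'$ define a homomorphism $\gr\U\to R_n$. It sends the non-zero elements of $J$ to units. So it extends to a $K$-equivariant homomorphism
\begin{equation}\label{iso}
B[\hbar]/(\hbar^n)\to R_n.
\end{equation}
This is an isomorphism, since it is the identity on each graded piece of the $\hbar$-adic filtration.

We claim that every $n$-lift $x$ is congruent modulo $\hbar^n$ to an $(n+1)$-lift. Define a $K$-equivariant map $\omega:\Lambda^2\p\to B$ by
$$[x(X),x(Y)]\equiv\hbar^n\omega(X,Y)\pmod{\hbar^{n+1}}.$$
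Let $B^{\le d}=S_F\otimes U_d(\kf')$, using the usual filtration of $U(\kf')$, with $B^{\le-1}=0$. Suppose that $\omega$ takes values in $B^{\le d}$, and let $\bar\omega\in C^{2,d}$ be its class modulo $B^{\le d-1}$. The Jacobi identity gives $\sum_{\rm cyclic}[X,\omega(Y,Z)]=0$. Since $\ad X$ lowers this filtration by one and induces $\{X,\cdot\}$, we get $\partial\bar\omega=0$.

Next we verify the other hypothesis of Lemma \ref{kos}. For $p\in J$ let $z_p\in\widehat R^K$ be obtained by substituting $x(X)$ for $X$ in the symmetrization of $p$. Its class in $R_n$ is the image of $p$ under \eqref{iso}, so it is central. For $p,q\in J$ let $c\in B^K$ be the class of $\hbar^{-n}[z_p,z_q]$ modulo $\hbar$. By the Leibniz rule,
\begin{equation}\label{obs}
c\in B^{\le d},\qquad c\equiv\bar\omega(dp,dq)\pmod{B^{\le d-1}}.
\end{equation}

The algebra $\widehat R(V_j)$ is PI by Lemmas \ref{tensor} and \ref{loc}. Its reduction $B(V_j)$ is semisimple by Lemma \ref{inv}(2), and $q$ is central in it. Apply Lemma \ref{der} to the image of $z_p$ under \eqref{AK}. We conclude that $c$ has image zero in $B(V_j)$ for every $j$. Write $c=\sum f_i\otimes u_i$, with $f_i\in S_F$ linearly independent over $\C$ and $u_i\in U(\kf')$. Then each $u_i$ annihilates all the $V_j$, so $c=0$ by Lemma \ref{tensor}. By \eqref{obs}, $\bar\omega(dp,dq)=0$.

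Lemma \ref{kos} now gives an invariant $\bar\beta\in C^{1,d+1}$ with $\partial\bar\beta=\bar\omega$. Lift it equivariantly to $\beta_0:\p\to B^{\le d+1}$, and then to $\beta:\p\to\widehat R$. The map $x-\hbar^n\beta$ is again an $n$-lift. As $2n\ge n+1$, the form attached to it is
$$\omega(X,Y)-[X,\beta_0(Y)]+[Y,\beta_0(X)],$$
which takes values in $B^{\le d-1}$. After $d+1$ such steps the form is zero. This proves the claim.

The lifts obtained in this way converge in $\widehat R$. In the limit, \eqref{iso} gives a $K$-equivariant isomorphism $B[[\hbar]]\cong\widehat R$ which is the identity on $\kf$ and the identity modulo $\hbar$. Compose its inverse with $R\to\widehat R$ and invert $\hbar$. Restriction to $\U\subset R[\hbar^{-1}]$ is the required map $\Phi$.

(2) The same isomorphisms give $\widehat R(V)\cong B(V)[[\hbar]]$, and hence a homomorphism $\D(V)\to B(V)((\hbar))$. An operator of order $n$ with symbol $a$ is sent to $\hbar^{-n}(a+O(\hbar))$. Restricting the coefficients to $\s$ defines $\Omega_V$, which is injective by Lemma \ref{inv}(1).

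By the same lemma there are operators whose symbols, evaluated at $\xi_0$, form a basis of $\End_MV^*$. Their images under $\Omega_V$ have leading coefficients which are linearly independent over $\C(\s)$. So these images form an $L$-basis of $L\otimes\End_MV^*$.

(3) The algebra $\End_MV^*$ is a product of matrix algebras, the largest of which has size $m(V)$. By (2) its multilinear identities hold in $\D(V)$. The converse holds because it is a quotient of $\gr\D(V)$.
\end{proof}

\section{Multiplicities, large subgroups and the subrepresentation theorem}

We return to the group $G$ and deduce Theorem \ref{main}.

\subsection{The multiplicity formula and large subgroups}

\begin{theorem}\label{mult}
If $\D_\eta$ is commutative, then $\mu(\tau)=m(\tau)$. Otherwise $\mu(\tau)=\infty$. If $\cf$ acts trivially on $V_\tau$, then $\D_\eta$ is commutative if and only if $(G,K)$ is a Gelfand pair.
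\end{theorem}

\begin{proof}
By Schur's lemma $V_\tau$ has type $\chi=\eta|_\cf$. On the finite cover
$$\{(k,z)\in K\times U(1):z^{\dim\tau}=\det\tau(k)\}$$
of $K$, the functional $\eta$ is the differential of the character $(k,z)\mapsto z$. Passing to this cover changes neither $\D(V_\tau)$ nor $m(\tau)$. So $\D_\eta=\D(V)$ for a one-dimensional module $V$ of type $\chi$.

By Theorem \ref{triv}(3), applied in both directions, $\D(V_\tau)$ is PI if and only if $\D_\eta$ is commutative. In that case $\D(V_\tau)$ satisfies $\St_{2m}$ exactly for $m\ge m(\tau)$. Proposition \ref{god} gives the first two assertions. If $\chi=0$, the same argument applies with the trivial module in place of $V$, and $\D(\C)$ is commutative exactly for Gelfand pairs.
\end{proof}

The commutativity criteria in Theorem \ref{main}(1) and (2) follow from the case $m=1$ of Proposition \ref{god}.

\begin{theorem}\label{large}
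A compact subgroup $K$ of a connected Lie group $G$ is large if and only if $(G,K')$ is a Gelfand pair. In that case $\mu(\tau)=m(\tau)$ for all $\tau$.
\end{theorem}

\begin{proof}
The last assertion is contained in Theorem \ref{mult}. Since $\kf'$ meets the center of $\g$ trivially, that theorem also shows that $K'$ is large if $(G,K')$ is a Gelfand pair. Then $K$ is large too, because $[\pi|_K:\tau]\le[\pi|_{K'}:\tau']$ for any constituent $\tau'$ of $\tau|_{K'}$.

Conversely, let $K$ be large and let $\pi\in\widehat G$ have non-zero $K'$-fixed vectors. The group $K^0$ is the product of $K'$ and a torus which is central in $G$. So $K^0$ acts on the $K$-stable space $\pi^{K'}$ by a character $\zeta$. Each $K$-type $\tau$ of $\pi^{K'}$ occurs $\dim\tau$ times in $\Ind_{K^0}^K\zeta$, and at most $m(\tau)\le\dim\tau$ times in $\pi$. Hence $\dim\pi^{K'}\le[K:K^0]$. Now apply Theorem \ref{mult} to the trivial representation of $K'$.
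\end{proof}

\begin{remark}
Suppose that $G$ acts almost effectively and that $(G,K)$ is a Gelfand pair. Then the invariant differential operators on every homogeneous line bundle commute. Moreover, all the triples $(G,K,\tau)$ are commutative exactly when restriction from $K$ to $M$ is multiplicity-free.

The role of $\cf$ cannot be ignored. If $G$ is the Heisenberg group with compact center $K$, then $(G,K)$ is a Gelfand pair, but $\mu(\tau)=\infty$ for every non-trivial $\tau$.
\end{remark}

\subsection{Examples on nilmanifolds}\label{examples}

Let $(K\ltimes N,K)$ be a Gelfand pair with $N$ nilpotent. Then $M$ is a principal stabilizer of $K$ in the Lie algebra of $N$. The first two examples are the families of \cite{La} without square integrable representations, which were left open in \cite{DS}.

(1) Let $K=SO(2n+1)$, $n\ge1$, act on the free two-step algebra $\R^{2n+1}\oplus\mathfrak{so}(2n+1)$. A generic skew matrix has a maximal torus as stabilizer, and a generic vector has trivial stabilizer in this torus. So $M$ is trivial and $\mu(\tau)=\dim\tau$. Only the trivial $\tau$ gives a commutative triple.

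(2) Let $K=Sp(1)\times Sp(n)$, $n\ge1$, act on $\R^3\oplus\mathbb H^n\oplus\R^3$. Then $M$ is generated by $Sp(n-1)$ and the central element $(-1,-I)$. Hence
$$\mu(\tau_1\otimes\tau_2)=\dim\tau_1\cdot\max_\sigma\,[\tau_2|_{Sp(n-1)}:\sigma].$$
If the maximum is one, the copy of $Sp(1)$ in $Sp(n)$ which commutes with $Sp(n-1)$ acts through an abelian group, and so acts trivially. Then $\tau_2$ is trivial. Again only the trivial $\tau$ gives a commutative triple.

(3) Let $K=Spin(7)$ act on the octonionic Heisenberg algebra $\R^8\oplus\R^7$. Then $M=SU(3)$. The vector representation restricts to $\C\oplus\C^3\oplus(\C^3)^*$, so it gives a commutative triple. For the spin representation $\mu(\tau)=2$.

\subsection{The subrepresentation theorem}

Assume that $\mu(\tau)<\infty$. Then Theorem \ref{triv} applies to the type $\chi$ of $V_\tau$. Let $(\sigma,U_\sigma)$ be an irreducible constituent of $\tau|_M$. Realize $\Ind_M^K\sigma$ by functions $f:K\to U_\sigma$ with $f(km)=\sigma(m)^{-1}f(k)$. Let $X\in\p$ act on $\C(\s)\otimes\Ind_M^K\sigma$ by
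$$(Xf)(k)=(\Ad(k^{-1})X)|_\s\,f(k).$$
The non-zero elements of $J$ act by non-zero scalars, so we obtain a $B$-module.

Through $\Phi$, the algebra $\U$ acts on Laurent series with coefficients in this module. Since $\Phi$ is equivariant, $\U$ preserves the $K$-finite series, which form the space $\C(\s)((\hbar))\otimes\Ind_M^K\sigma$. Extending scalars, we get a $(\g,K)$-module
$$I_\sigma=L\otimes\Ind_M^K\sigma$$
over $L$. For $V$ of type $\chi$, the algebra $\D(V)$ acts on
$$\Hom_K(V,I_\sigma)=L\otimes\Hom_M(V,U_\sigma)$$
through $\Omega_V$. By Theorem \ref{triv}(2) this space is zero or simple over $L\otimes\D(V)$. As this holds also for reducible $V$, the module $I_\sigma$ is irreducible over $L$. We now specialize it to complex modules.

\begin{theorem}\label{subrep}
Let $W$ be an irreducible $(\g,K)$-module containing a $K$-type $\tau$ with $\mu(\tau)<\infty$. Then $W$ is a quotient of a $(\g,K)$-module $I$ with $I|_K\cong\Ind_M^K\sigma$ for some $\sigma\in\widehat M$. It is also a submodule of a module of this kind.
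\end{theorem}

\begin{proof}
Put $V=V_\tau$, $N=\Hom_K(V,W)$ and $E_\sigma=\Hom_K(V,I_\sigma)$. Since $\Omega_V$ is injective, the annihilators in $\D(V)$ of the finitely many $E_\sigma$ have zero intersection. The annihilator of the simple module $N$ is prime, so it contains one of them. Fix such a $\sigma$, and let $A$ be the image of $\D(V)$ in $\End_LE_\sigma$. Then $N$ is a simple $A$-module, finite-dimensional by (P1), and (P3) applies to $A$.

Choose a prime ideal of $TA$ lying over the annihilator of $N$. The quotient by it is prime and finite-dimensional, so it is a matrix algebra in which $T$ maps to $\C$. Hence $N$ extends to a $TA$-module on which $T$ acts by a character $\epsilon$. By Chevalley's extension theorem there is a valuation ring $\mathcal O$ of $L$ which contains $T$ and whose residue map $\mathcal O\to\C$ extends $\epsilon$.

The algebra $\bar A=TA/(\ker\epsilon)TA$ is a finite-dimensional quotient of $A$. Choose $a\in A$ acting as the identity on $N$ and as zero on the other simple $\bar A$-modules. Its characteristic polynomial $f$ lies in $T[t]$, and $\epsilon(f(1))=0$ by the Cayley--Hamilton theorem. So $f$ has a root in $\mathcal O$ with residue $1$. Let $\phi\in E_\sigma$ be an eigenvector of $a$ for this root, and put
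$$\Lambda=\mathcal O\,U(\g)\phi(V)\subset I_\sigma,\qquad I=\C\otimes_{\mathcal O}\Lambda.$$

By (P3), $\Hom_K(V,\Lambda)=\mathcal OA\phi$ is finitely generated over $\mathcal O$. For any $V'$, the module $\Hom_K(V',P_V)$ is finitely generated over $\D(V)$. So $\Hom_K(V',\Lambda)$ is a quotient of a finite sum of copies of $\mathcal OA\phi$. Being finitely generated and torsion-free over a valuation ring, it is free. As $I_\sigma$ is irreducible, we have $L\Lambda=I_\sigma$, and the rank is $\dim_L\Hom_K(V',I_\sigma)$. Therefore $I|_K\cong\Ind_M^K\sigma$.

The module $I$ is generated by the image of $\phi(V)$. It has an irreducible quotient $W'$, in which this image is non-zero. Then $\Hom_K(V,W')$ is a simple $\bar A$-module on which $a$ has the eigenvalue $1$. So it is isomorphic to $N$, and $W'\cong W$ by Section \ref{ops}.

In particular $W$ has finite $K$-multiplicities. Its $K$-finite dual is therefore irreducible. It contains $\tau^*$, and $\mu(\tau^*)=\mu(\tau)$. Apply the first assertion to this dual and dualize again to obtain the embedding.
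\end{proof}

\end{document}
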